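# Differentially Private Substring Counting with Near-Optimal Error for Every Pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known differentially private algorithms for mining the substrings of length-$\ell$ user strings have error $\tilde O(\ell/\varepsilon)$, which is optimal for the worst pattern. We show that the optimal error can be attained for all patterns at once, and that it is often far smaller. When one letter of a length-$N$ text is protected, we give an $\varepsilon$-differentially private index that counts every pattern of length $m$ and smallest period $p$ with error $\tilde O(m/(p\varepsilon))$. This is polylogarithmic for every non-periodic pattern, where earlier methods have error linear in $m$. When any block of $\ell$ letters is protected, the error is $\tilde O((\ell+m/p)/\varepsilon)$ under pure privacy and $\tilde O((\ell+m)/(p\varepsilon))$ under approximate privacy. Up to polylogarithmic factors, the latter is the error needed to release that one count alone. For document counting under approximate privacy, we reduce the error from $\tilde O(\sqrt\ell/\varepsilon)$ to $\tilde O(\sqrt{\ell/m}/\varepsilon)$. All three indexes are built in near-linear time and come with nearly matching lower bounds.

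## 1 Introduction

Substring frequencies underlie text prediction, the detection of duplicated passages, and the search for common routes and genetic motifs. The strings in these applications describe individuals. We would like to publish one index of all substring frequencies under *differential privacy* (DP) [5], and then query and mine it freely.

Bernardini, Bille, Gørtz and Steiner [1] gave the first near-optimal guarantees. For $n$ user strings of length at most $\ell$, they count occurrences with error $\tilde O(\ell/\varepsilon)$. Under $(\varepsilon,\delta)$-DP, they count the strings containing a pattern with error $\tilde O(\sqrt\ell/\varepsilon)$. They also prove that both bounds are tight up to polylogarithmic factors. Their construction takes $O(n^2\ell^4)$ time, and Guo, Holland and Wu [2] later showed how to mine at threshold $\tilde O(\ell/\varepsilon)$ in near-linear time.

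The remaining obstacle is the threshold. If users contribute thousands of letters, a passage must occur thousands of times before it can be detected, however long and distinctive it is. Protecting only a single letter, as in [3, 4], does not solve the problem with known methods: one letter lies in $m$ substrings of length $m$, and the error grows accordingly. Yet one letter changes the count of a non-periodic pattern by only $O(1)$.

> *Research Question: Can all substring counts be released together, in near-linear time, so that each is almost as accurate as if it were the only count released?*

**Our Contributions.** The answer is yes for single letters under pure privacy, and for blocks of any length under approximate privacy. For blocks under pure privacy, we determine the additional cost.

**Theorem 1.1 (Informal Version of Theorems 4.1 and 5.6).** *For an input of total length $N$, each of the following indexes can be built in $\tilde O(N)$ time. With high probability, it answers every pattern of length $m$ and smallest period $p$ with the stated error.*

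1. *Occurrence counts, $\varepsilon$-DP for any block of $\ell$ letters: $\tilde O((\ell+m/p)/\varepsilon)$.*
2. *Occurrence counts, $(\varepsilon,\delta)$-DP for any block of $\ell$ letters: $\tilde O((\ell+m)/(p\varepsilon))$.*
3. *Document counts, $(\varepsilon,\delta)$-DP for user strings of length at most $\ell$: $\tilde O(\sqrt{\ell/m}/\varepsilon)$.*

*For large enough inputs and up to polylogarithmic factors, (1) is optimal for every $m$ and $p$, (2) is optimal for every individual pattern, and (3) is optimal for constant $\varepsilon$ and every $m$ with $\lceil\log\ell\rceil<m\le\ell$.*

Table 1 compares these bounds with prior work. For a non-periodic pattern ($p>m/2$), the first row is an exponential improvement. The last two rows show that a non-periodic passage of length $\Omega(\ell)$ can be detected once polylogarithmically many users share it.

| Protected unit | Count | Privacy | Previous error | Previous time | Our error |
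|---|---|---|---|---|---|
| one letter | occurrences | $\varepsilon$ | $m$ | $\tilde O(N)$ | $m/p$ |
| user string | occurrences | $\varepsilon$ | $\ell$ [1, 2] | $\tilde O(N)$ | $\ell$ |
| user string | occurrences | $(\varepsilon,\delta)$ | $\ell$ [1, 2] | $\tilde O(N)$ | $\ell/p$ |
| user string | documents | $(\varepsilon,\delta)$ | $\sqrt\ell$ [1] | $O(n^2\ell^4)$ | $\sqrt{\ell/m}$ |

*Table 1. Errors omit $1/\varepsilon$ and polylogarithmic factors. Our time is $\tilde O(N)$ throughout. The first baseline applies [1, 2] to overlapping blocks of length $2m-1$, and protects substitutions only. For one fixed length, [1] also attains the last baseline in near-linear time.*

Our logarithmic factors are larger than those of [1, 2], so their algorithms remain preferable in the second row.

**Algorithm Overview.** We choose a sparse set of *cuts* in the text by a rule that looks only at nearby letters. A pattern determines one position inside itself that is a cut in each of its occurrences. Its count is therefore the number of cuts whose left and right contexts match its two halves. This is a two-dimensional range query, and an edit disturbs only a few of the points. The coordinates of the points are nodes of a trie, which must itself be found privately. Under approximate privacy we find it by binary search on prefix lengths. Under pure privacy we grow it from a dictionary of cyclic words, which captures periodic strings without testing their highly sensitive counts.

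**Organization.** Section 2 defines the problem and Section 3 collects the tools. Section 4 presents the algorithms. Section 5 analyzes them and proves the lower bounds, and Section 6 concludes. Appendix A contains a deferred proof and Appendix B discusses related work.

## 2 Problem Setup

### 2.1 Notation

The alphabet is $\Sigma=\{1,\dots,\sigma\}$ with $\sigma\ge2$. Positions start at $0$, and $S[i..j)$ denotes $S[i]\cdots S[j-1]$. We write $\overline S$ for the reversal of $S$, $S^\infty$ for $SSS\cdots$, and $X\preceq S$ if $X$ is a prefix of $S$.

A *pattern* is a nonempty string. An integer $p\ge1$ is a *period* of $P$ if $P[i]=P[i+p]$ whenever both are defined, and $\mathrm{per}(P)\le|P|$ is the smallest period.

A *text* is a string $T$ of length at most a public bound $N\ge2$, and $f_T(P)$ is the number of occurrences of $P$ in $T$. A *dataset* $\mathcal D=(S_1,\dots,S_n)$ consists of strings of length at most $\ell$. Its *document count* $d_{\mathcal D}(P)$ is the number of $S_i$ containing $P$. For datasets we put $N=n(\ell+1)$.

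### 2.2 Privacy Guarantee

**Definition 2.1 ([5, 6]).** An algorithm $\mathcal M$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal M(y)\in E]\le e^\varepsilon\Pr[\mathcal M(y')\in E]+\delta$ for all neighboring inputs $y,y'$ and all events $E$. It is $\varepsilon$-DP if this holds with $\delta=0$.

**Definition 2.2.** For $1\le\ell\le N$, two texts are *$\ell$-neighbors* if they have the form $T_1UT_2$ and $T_1U'T_2$ with $|U|,|U'|\le\ell$. Two datasets are *neighbors* if they differ in one string.

The case $\ell=1$ protects one insertion, deletion or substitution. If $\#$ is a new letter, neighboring datasets give $\ell$-neighboring texts $S_1\#\cdots S_n\#$. Upper bounds for texts therefore apply to the user-level model of [1, 2].

### 2.3 Differentially Private Substring Counting and Mining

An *index* is a data structure that returns an estimate $\tilde f(P)$ for each pattern $P$. The whole structure is published, so its construction must be private. It has *error* $E(\cdot)$ if every estimate is within $E(P)$ of the true count.

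An index solves the mining problem for all thresholds $\tau>0$. The set $\{P:\tilde f(P)\ge\tau\}$ includes each pattern with count at least $\tau+E(P)$ and excludes each pattern with count below $\tau-E(P)$. This is the Inclusion-Exclusion Criterion of [2], with a gap that depends on the pattern. At small thresholds the set can have nearly $N^2$ members, so we let the index represent it.

We assume $\varepsilon,\delta,\beta\in(0,1)$, where $\beta$ is the failure probability. Put $\Lambda=\ln(N\sigma/\beta)$ for pure privacy and $\Lambda=\ln(N\sigma/(\beta\delta))$ for approximate privacy. The notation $\tilde O$ hides powers of $\Lambda$. Arithmetic and sampling from standard distributions take unit time.

## 3 Preliminaries

### 3.1 Privacy

**Lemma 3.1 (Composition and Group Privacy [6]).** *An adaptive composition of $J$ algorithms that are each $(\varepsilon/J,\delta/J)$-DP is $(\varepsilon,\delta)$-DP, as is any function of its output. For inputs joined by $u$ neighbor steps, an $(\varepsilon,\delta)$-DP algorithm satisfies the inequality of Definition 2.1 with parameters $(u\varepsilon,ue^{u\varepsilon}\delta)$.*

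Our only access to the data is through thresholded histograms [7, 8]. Appendix A proves the version we use.

**Lemma 3.2 (Sparse Histograms).** *Let $H\in\mathbb Z^{\mathcal U}$ be a function of the input that always has at most $B$ nonzero entries.*

*(a) If neighbors change $H$ by at most $D$ in $L_1$ norm, there is an $\varepsilon$-DP algorithm with $\eta=(D/\varepsilon)\ln(e|\mathcal U|/\beta)$.*

*(b) If neighbors change $H$ by at most $D$ in $L_2$ norm, there is an $(\varepsilon,\delta)$-DP algorithm with $\eta=3(D/\varepsilon)\ln(16B/(\beta\delta))$.*

*Each algorithm outputs a vector $\tilde H$. With probability at least $1-\beta$, we have $\|\tilde H-H\|_\infty\le3\eta$, and $\tilde H$ has at most $\|H\|_1/D$ nonzero entries. The time is near-linear in the number of nonzero entries of $H$ and $\tilde H$.*

We call the nonzero entries of $\tilde H$ *reported*.

### 3.2 Periods

The theorem of Fine and Wilf [9] implies that a string with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$.

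**Lemma 3.3.** *(a) If $Q$ is a substring of $P$ and $|Q|\ge2\,\mathrm{per}(P)$, then $\mathrm{per}(Q)=\mathrm{per}(P)$.*

*(b) Suppose two substrings of a string have periods at most $h$ and overlap in at least $2h$ positions. Then they have the same smallest period, and it is a period of their union.*

*Proof.* (a) Let $p=\mathrm{per}(P)$ and $p'=\mathrm{per}(Q)\le p$. Then $Q$ has period $\gcd(p,p')$. Since $Q$ contains a full period of $P$, this is also a period of $P$. Hence $p'=p$.

(b) By (a), both smallest periods equal that of the overlap. Any two positions of the union at that distance lie together in one of the two substrings. ∎

### 3.3 Tries and Heavy-Light Decomposition

We identify a *trie* with a finite prefix-closed set $\mathcal Z\subseteq\Sigma^*$ containing the empty string. Join each internal node to its child with the largest subtree, breaking ties lexicographically. This partitions the nodes into *heavy paths*, each ending at a leaf. Every path from the root meets at most $\lambda=\lfloor\log|\mathcal Z|\rfloor+1$ heavy paths [10].

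## 4 Algorithm

**Theorem 4.1.** *There are algorithms with the following privacy and error guarantees, where $m=|P|$ and $p=\mathrm{per}(P)$.*

1. *For $f_T$: $\varepsilon$-DP for $\ell$-neighbors, with error $O\big(\varepsilon^{-1}\Lambda^{10}(\ell+m/p)\big)$.*
2. *For $f_T$: $(\varepsilon,\delta)$-DP for $\ell$-neighbors, with error $O\big(\varepsilon^{-1}\Lambda^{9}(\ell+m)/p\big)$.*
3. *For $d_{\mathcal D}$: $(\varepsilon,\delta)$-DP for neighboring datasets, with error $O\big(\varepsilon^{-1}\Lambda^{9}\sqrt{\ell/m}\big)$.*

*With probability at least $1-\beta$, the error bound holds for all patterns simultaneously, the construction uses $\tilde O(N)$ time and space, and a query takes $\tilde O(m)$ time.*

We write $\Delta(P)=(\ell+m)/p$. Patterns longer than $N$, or longer than $\ell$ in part 3, receive the answer $0$ and are ignored below.

### 4.1 Prior Techniques

The algorithms of [1, 2] view each suffix of a string as a path in a trie of candidates. They split the trie into heavy paths and run the binary tree mechanism [11] on each. One suffix then has polylogarithmic privacy cost. However, every starting position is charged separately, although consecutive suffixes carry nearly the same information.

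We keep the heavy paths and dyadic intervals of [1], but charge only a few positions. Sampling positions by index would fail, since different occurrences of a pattern would be sampled at different offsets. We sample by content, in the spirit of winnowing [12] and synchronizing sets [13]. Pure privacy requires the sample to be sparse for every text and every outcome of the coins, and the rule below is designed to ensure this.

### 4.2 Overview

#### 4.2.1 Preprocessing

Patterns of length at most $64$ are *short* and will be counted directly. The *scales* are $q_0=64$ and $q_{i+1}=\lfloor3q_i/2\rfloor$, restricted to values below $N$ (below $\ell$ for datasets). A *long* pattern has scale $q$ if $q<m\le\lfloor 3q/2\rfloor$.

Fix a scale $q$. Let $k=\lfloor q/2\rfloor$, and let $h$ be the power of two with $q/16<h\le q/8$. The *classes* are the powers of two $g\le h$. The class of a pattern of scale $q$ is the largest class with $g\le p$. Either $g=h$, or $g<h$ and $p<2g\le h$. In both cases
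$$g\ge p/24. \tag{1}$$

Fix a prime $r>\max(\sigma,8N^2)$ of $O(\log(N\sigma))$ bits. Draw $\rho=\lceil16\ln(2N^2/\beta)\rceil$ independent hash functions
$$\varphi(W)=\Big(u\sum_i W[i]z^i+v\Big)\bmod r,$$
where $z,u,v$ are independent and uniform modulo $r$. For class $g$, we say that $\varphi$ *marks* $W$ if $\varphi(W)<\lfloor r/(4g)\rfloor$.

The *windows* of a string $S$ are $W_i=S[i..i+4h)$ for $0\le i\le|S|-4h$. A window is *periodic* if it has a period at most $h$.

**Definition 4.2.** Fix $(q,g)$. A position $i$ is an *anchor* of $S$ if it is of one of two kinds.

- It is a *break* if $W_i$ and $W_{i+1}$ exist and exactly one of them is periodic.
- It is a *hit* if $W_i,\dots,W_{i+g-1}$ exist and some hash function marks $W_i$ and none of the others.

Each anchor $a$ generates the *cuts* $a+jk$ for $j\in\{-2,\dots,2\}$. The *context* of a cut $c$ is the pair $\big(\overline{S[c-q..c)},\,S[c..c+q)\big)$, where positions outside $S$ hold a symbol $\bot\notin\Sigma$.

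The cuts form a set, so a cut generated twice is counted once. Anchors are *inherited*: if $a$ is an anchor of $P$ and $P$ occurs in $S$ at position $i$, then $i+a$ is an anchor of $S$.

**Lemma 4.3.** *For every string and all hash functions, any $h$ consecutive positions contain at most two breaks. Any $g$ consecutive positions contain at most $\rho+2$ anchors.*

*Proof.* Two periodic windows at distance at most $h$ overlap in at least $3h$ positions. By Lemma 3.3(b), all windows between them are periodic. So among $h+1$ consecutive windows the periodic ones form an interval, which gives at most two breaks. Two hits due to the same hash function are at least $g$ apart. ∎

**Lemma 4.4.** *With probability at least $1-\beta/2$, every long pattern occurring in the input has an anchor for its own scale and class, and has one in $[0,g)$ if $g<h$.*

*Proof.* If $g<h$, all windows of the pattern $P$ are periodic and there is no break. It therefore suffices to find a hit in $[0,g)$ whenever $P$ has no break.

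In that case every window of $P$ has smallest period at least $g$. This is clear if no window is periodic. If all are periodic, then $p\le h$ by Lemma 3.3(b), and each window has smallest period $p\ge g$ by Lemma 3.3(a). Equal windows at distance $j$ have period $j$. Hence windows at distance $1,\dots,g-1$ are distinct. The windows $W_0,\dots,W_{2g-2}$ exist because $6h<m$.

Consider one hash function. It marks a given window with probability $\mu\in[1/(8g),1/(4g)]$. For two distinct windows, the polynomials in $z$ take the same value with probability at most $N/r\le1/(4g)$. Otherwise the two hash values are independent and uniform. So both windows are marked with probability at most $\mu^2+\mu/(4g)\le\mu/(2g)$.

Each $i\in[0,g)$ is thus a hit for this function with probability at least $\mu/2\ge1/(16g)$. These $g$ events are disjoint, so one occurs with probability at least $1/16$. All $\rho$ functions fail with probability at most $\beta/(2N^2)$, and the input has at most $N^2$ substrings. ∎

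Suppose a long pattern $P$ has an anchor for its own scale and class, and let $a$ be the leftmost. Let $s$ be the least integer with $s\ge q/2$ and $s\equiv a\pmod k$. Then $s\le q$ and $|s-a|\le q<3k$, so $a$ generates the cut $s$. The *halves* of $P$ are $P_L=P[0..s)$ and $P_R=P[s..m)$. They satisfy
$$k\le|P_L|\le q,\qquad 1\le|P_R|\le q. \tag{2}$$

#### 4.2.2 From Patterns to Contexts

One abstraction handles both kinds of counts. A *group* is a set of contexts, and a *collection* is a multiset of groups. For $X,Y\in\Sigma^*$, let $c(X,Y)$ be the number of groups containing a context $(L,R)$ with $X\preceq L$ and $Y\preceq R$.

A collection computed from the input has *parameters* $(\kappa,t,M)$ if:

- neighboring inputs give collections that differ by at most $\kappa$ insertions and deletions of groups;
- each group has at most $t$ contexts;
- there are at most $M$ contexts in total.

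We form one collection for each $(q,g)$. For a text, each cut gives a group consisting of its context alone.

**Lemma 4.5.** *For all hash functions, the collection of a text has parameters*
$$\kappa=20(\rho+2)(\ell+4q)/g,\qquad t=1,\qquad M=10(\rho+2)N/g.$$
*If a pattern $P$ of scale $q$ and class $g$ has an anchor, then $f_T(P)=c(\overline{P_L},P_R)$.*

*Proof.* By Lemma 4.3, any $x\ge g$ consecutive integers contain at most $2(\rho+2)x/g$ anchors and at most $10(\rho+2)x/g$ cuts. All anchors lie in $[0,N)$, which gives $M$.

The letters in $[c-2q,c+2q)$ determine whether $c$ is a cut and what its context is. For the texts $T_1UT_2$ and $T_1U'T_2$, the cuts for which this range lies to the left of the replaced block coincide. Those for which it lies to the right correspond under a shift by $|U'|-|U|$. At most $\ell+4q$ consecutive integers remain in each text, which gives $\kappa$.

By inheritance, an occurrence of $P$ at $i$ gives a cut at $i+s$ with a matching context. Conversely, a matching cut $c$ gives an occurrence at $c-s$. ∎

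For a dataset, each string gives one group. We *keep* an anchor $a$ of the string if $g=h$, or $a<3g$, or a break lies in $[a-3g,a]$. The group consists of the contexts of the cuts generated by kept anchors.

**Lemma 4.6.** *For all hash functions, the collection of a dataset has parameters*
$$\kappa=2,\qquad t=100(\rho+2)\ell/h,\qquad M=nt.$$
*In the event of Lemma 4.4, if a pattern $P$ of scale $q$ and class $g$ has an anchor, then $d_{\mathcal D}(P)=c(\overline{P_L},P_R)$.*

*Proof.* For $g=h$, the bound on $t$ follows from Lemma 4.3. For $g<h$, a string has at most $4\ell/h$ breaks. Its kept anchors lie in at most $5\ell/h$ intervals of $4g$ positions. Each interval holds at most $4(\rho+2)$ anchors, and each anchor generates five cuts.

A matching context implies an occurrence. For the converse, let $i$ be the leftmost occurrence of $P$ in a string $S$, and let $a$ be the leftmost anchor of $P$. We show that $i+a$ is kept. We may assume $g<h$, so that $a<g$ and $p<2g$.

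If $i<p$, then $i+a<3g$. Otherwise consider the windows $W_{i-p},\dots,W_i$ of $S$, the last of which is periodic. If all were periodic, repeated use of Lemma 3.3(b) would show that $S[i-p..i+m)$ has period $p$. Then $P$ would occur at $i-p$, a contradiction. So there is a break in $[i-p,i)\subseteq[i+a-3g,i+a]$. ∎

### 4.3 Computing Noisy Frequency Counts

Suppose we have a public trie $\mathcal Z$ of depth at most $q$. Let $b$ be the least integer with $2^b>q$, and put $\Gamma=\lambda(b+1)$.

For a heavy path $\pi$ and a string $L$, let $e_\pi(L)$ be the length of the longest prefix of $L$ on $\pi$, or $-1$ if there is none. For $X\in\pi$, we have $X\preceq L$ exactly when $e_\pi(L)\ge|X|$.

For a group $G$, heavy paths $\pi,\pi'$, and $0\le x,y\le2^b$, define
$$F(x,y)=\mathbf 1\big[\text{some }(L,R)\in G\text{ has }e_\pi(L)\ge x\text{ and }e_{\pi'}(R)\ge y\big].$$
A *cell* is a tuple $(\pi,\pi',[x,x'),[y,y'))$ whose last two components are dyadic subintervals of $[0,2^b)$. The group contributes
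$$F(x,y)-F(x',y)-F(x,y')+F(x',y') \tag{3}$$
to this cell. The *cell histogram* $H$ is the sum of the contributions of all groups.

**Lemma 4.7.** *(a) For $X\in\pi$ and $Y\in\pi'$, the count $c(X,Y)$ is the sum of $H$ over at most $b^2$ cells with paths $\pi,\pi'$. These cells are determined by $|X|$ and $|Y|$.*

*(b) We have $\|H\|_1\le2M\Gamma^2$. Neighbors change $H$ by at most $2\kappa t\Gamma^2$ in $L_1$ norm and at most $\kappa\Gamma\sqrt{2t}$ in $L_2$ norm.*

*Proof.* (a) Split each of $[|X|,2^b)$ and $[|Y|,2^b)$ into at most $b$ dyadic intervals. The function $F$ vanishes when either argument is $2^b$. So the sum of (3) over the resulting cells telescopes to $F(|X|,|Y|)$. Now sum over the groups.

(b) Since $F$ is non-increasing, (3) is a difference of two numbers in $\{0,1\}$. It suffices to show that $G$ makes a nonzero contribution to at most $2|G|\Gamma^2$ cells.

Fix $\pi,\pi'$, and consider the points $(e_\pi(L),e_{\pi'}(R))$ of $G$ with both coordinates nonnegative. List the distinct maximal points as $(x_1,y_1),\dots,(x_w,y_w)$, with $x_j$ increasing and $y_j$ decreasing. The indices of those that dominate a given $(x,y)$ form an interval. Hence
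$$F(x,y)=\sum_{j\le w}\mathbf 1[x\le x_j,\ y\le y_j]-\sum_{j<w}\mathbf 1[x\le x_j,\ y\le y_{j+1}].$$
So (3) is the signed number of the points $(x_j,y_j)$ and $(x_j,y_{j+1})$ that lie in the cell. There are at most $2w$ such points, and each lies in $(b+1)^2$ cells. A context gives a point for at most $\lambda^2$ pairs of paths, so the values of $w$ sum to at most $|G|\lambda^2$. ∎

We release $H$ by Lemma 3.2, taking $D$ from Lemma 4.7(b). We also release the histogram of all short patterns, whose total mass is at most $64N$. For texts, its $L_1$ sensitivity, and hence its $L_2$ sensitivity, is at most $128(\ell+64)$. For document counts, its $L_2$ sensitivity is at most $\sqrt{128\ell}$.

**Queries.** A short pattern is looked up directly. A long pattern is *located* if it has an anchor and both $\overline{P_L}$ and $P_R$ lie in the trie for its scale and class. For a located pattern, we return the sum of $\tilde H$ over the cells of Lemma 4.7(a). For any other long pattern, we return $0$.

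### 4.4 Constructing the Tries

It remains to choose tries in which every pattern with a large count is located.

**Approximate privacy.** Every context string performs a binary search for a long prefix that it shares with many others. Lebeda et al. [14] use a closely related search to find heavy nodes in trees.

> **Algorithm 1** (Theorem 4.1, parts 2 and 3). All releases use Lemma 3.2(b).
>
> Release the short-pattern histogram. Then, for each $(q,g)$:
>
> 1. Give each of the two strings of every context a *depth*, initially $0$.
> 2. For $j=b-1,\dots,0$:
>    - A string of depth $x$ *nominates* its prefix of length $x+2^j$, if this prefix exists and does not contain $\bot$.
>    - Each group casts one vote for each distinct nomination of its strings.
>    - Release the histogram of votes, with $D=\kappa\sqrt{2t}$ and $B=2M$.
>    - Each string whose nomination was reported increases its depth by $2^j$.
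> 3. Let $\mathcal Z$ consist of all prefixes of the strings reported in step 2. Release the cell histogram for $\mathcal Z$.

**Pure privacy.** This search is now too expensive, since nominations range over $\sigma^q$ strings and Lemma 3.2(a) pays for the logarithm of the universe size. Instead, as in [1, 2], we obtain candidates from smaller scales. By (2), both halves of a pattern belong to earlier phases.

There is a difficulty. A pattern can have low sensitivity even though one of its halves is highly periodic. The count of that half is too noisy to reveal it. We therefore discover such a string through its period, at a scale proportional to the period.

We maintain a *dictionary* $\mathcal W$ of nonempty words. A string is *covered* if it is a substring of $w^\infty$ or $\overline w^{\,\infty}$ for some $w\in\mathcal W$. Covered strings are closed under substrings and reversal.

> **Algorithm 2** (Theorem 4.1, part 1). All releases use Lemma 3.2(a).
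>
> Release the short-pattern histogram, and let $\mathcal W$ be the set of reported patterns. Then, for each scale $q$ in increasing order:
>
> 1. Let $\mathcal Z$ be the trie of covered strings of length at most $q$.
> 2. For each class $g$, release the cell histogram for $\mathcal Z$.
> 3. For each reported cell, let $X^*$ and $Y^*$ be the leaves of its two heavy paths.
>    - Add $\overline{X^*}\,Y^*$ to $\mathcal W$, unless it is empty.
>    - If $|X^*|\ge k$, let $V$ be the last $k$ letters of $\overline{X^*}$, and add $V[0..\mathrm{per}(V))$ to $\mathcal W$.

Let $J$ be the number of histograms released, which depends only on public parameters. It is $O(\log^3N)$ in Algorithm 1 and $O(\log^2N)$ in Algorithm 2. Each release uses the parameters $\varepsilon/J$, $\beta/(2J)$ and, in Algorithm 1, $\delta/J$. The index consists of the hash functions, the tries and the released histograms.

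## 5 Analysis

### 5.1 Correctness

With probability at least $1-\beta$, the event of Lemma 4.4 holds and all $J$ releases meet the guarantee of Lemma 3.2. We assume this in Sections 5.1 and 5.3. In particular, a long pattern without an anchor has count $0$ and is answered exactly.

**Lemma 5.1.** *The strings reported in Algorithm 1 have total length $\tilde O(N)$. The words of $\mathcal W$ in Algorithm 2 have total length at most $JN$. Consequently, $\log|\mathcal Z|=O(\Lambda)$ and $\Gamma=O(\Lambda^2)$ for every trie.*

*Proof.* The reported short patterns have total length $O(N)$. For texts the total is at most $64\cdot64N/(128\cdot64)\le N$.

A round of Algorithm 1 reports at most $2M/\kappa$ strings, each of length at most $q$. By Lemmas 4.5 and 4.6, $Mq/\kappa=O(N\Lambda)$.

A cell histogram in Algorithm 2 reports at most $2M\Gamma^2/(2\kappa\Gamma^2)\le N/(8q)$ cells, and each adds at most $3q$ letters to $\mathcal W$. A covered string is determined by a position in a word, a direction and a length. Hence $|\mathcal Z|\le1+2qJN$. ∎

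For a pattern of scale $q$ and class $g$, inequality (1) and $m=\Theta(q)$ give
$$\kappa\sqrt t=O(\Lambda\,\Delta(P))\ \text{ for texts},\qquad \kappa\sqrt t=O\big(\sqrt{\Lambda\ell/m}\big)\ \text{ for datasets}. \tag{4}$$

**Lemma 5.2.** *Algorithm 1 meets the error bounds in parts 2 and 3 of Theorem 4.1.*

*Proof.* A short pattern has error $O(\ell\Lambda^4/\varepsilon)$ for texts and $O(\sqrt\ell\,\Lambda^4/\varepsilon)$ for datasets. This suffices because $p\le m\le64$.

A cell has error $O(\kappa\sqrt t\,\Gamma J\Lambda/\varepsilon)$. By Lemmas 4.5–4.7, a located pattern has error at most $b^2$ times this, which is $O(\kappa\sqrt t\,\Lambda^8/\varepsilon)$. Now apply (4).

Let $\eta=O(\kappa\sqrt t\,\Lambda^4/\varepsilon)$ be the parameter of the vote histograms. It remains to show that a pattern with count above $3\eta$ is located. Let $X$ be $\overline{P_L}$ or $P_R$. More than $3\eta$ groups contain a string with prefix $X$. Suppose $X\notin\mathcal Z$, so that no string beginning with $X$ is ever reported.

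We claim that before round $j$, all strings with prefix $X$ have a common depth $x$ with $0<|X|-x<2^{j+1}$. This holds initially because $|X|<2^b$. In round $j$ there are two cases.

- If $|X|-x<2^j$, their nominations begin with $X$ and are not reported, so their depths do not change.
- Otherwise they all nominate the same prefix of $X$. It receives more than $3\eta$ votes and is reported. It must then be a proper prefix, and all their depths increase by $2^j$.

The claim is preserved in both cases. After round $0$ it gives $0<|X|-x<1$, which is impossible. ∎

We turn to Algorithm 2. There are at most $|\mathcal Z|^24^{b+1}$ cells, so each has error $O(\kappa\Gamma^2J\Lambda/\varepsilon)$. By (4), there is a value $\alpha=O(\Lambda^{10}/\varepsilon)$ such that
$$|\tilde f(P)-f_T(P)|\le\alpha\,\Delta(P)\quad\text{for every short or located pattern }P. \tag{5}$$
The next lemma shows that the threshold for discovery does not depend on the length or period of a pattern. The *phase* of a pattern is the initial release if it is short, and the iteration for its scale otherwise.

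**Lemma 5.3.** *Let $\tau=\alpha(\ell+65)$. In Algorithm 2, every pattern $P$ with $f_T(P)>\tau$ is short or located, and is covered by the end of its phase.*

*Proof.* We use induction on $m$. If $m\le65p$, then $\Delta(P)\le\ell+65$. In particular, (5) shows that a short pattern with count above $\tau$ is reported, so it enters $\mathcal W$.

Let $P$ be long. Its halves occur at least as often as $P$, and by (2) they belong to earlier phases. By induction they are covered when the phase of $P$ begins. Hence $P$ is located. We now show that it becomes covered.

*Case 1: $m\le65p$.* By (5), $\tilde f(P)>0$. So some cell whose paths contain $\overline{P_L}$ and $P_R$ is reported. Its leaves satisfy $\overline{P_L}\preceq X^*$ and $P_R\preceq Y^*$. The word $\overline{X^*}\,Y^*$ therefore contains $P$.

*Case 2: $m>65p$.* Let $Q=P[0..65p)$. This is a long pattern with $f_T(Q)>\tau$, and $\mathrm{per}(Q)=p$ by Lemma 3.3(a). By induction $Q$ is located, and the argument of Case 1 applies to it. So at the scale $q'\le q$ of $Q$, a cell is reported for which $\overline{X^*}$ ends with $Q_L$.

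Since $q'\ge\frac23\cdot65p$, we have $k'=\lfloor q'/2\rfloor\ge2p$. By (2), $|Q_L|\ge k'$. The block $V$ in step 3 is thus a substring of $P$ of length at least $2p$, and $\mathrm{per}(V)=p$. The word $V[0..p)$ added to $\mathcal W$ is a rotation of $P[0..p)$, so it covers $P$. ∎

By (5) and Lemma 5.3, every pattern has error at most $\max\{\alpha\Delta(P),\tau\}=O(\alpha(\ell+m/p))$. This is the error bound in part 1 of Theorem 4.1.

### 5.2 Privacy

**Lemma 5.4.** *Algorithm 1 is $(\varepsilon,\delta)$-DP, and Algorithm 2 is $\varepsilon$-DP.*

*Proof.* Fix the hash functions arbitrarily. The parameters in Lemmas 4.5 and 4.6 hold for every such choice. Consider one release, and fix the outputs of all earlier releases.

The sensitivity of the short-pattern histogram was given in Section 4.3. For a cell histogram, the trie is fixed by the earlier outputs, so Lemma 4.7(b) applies. For a vote histogram, the depth of a string depends only on that string and the earlier outputs. Each group then contributes a $0/1$ vector with at most $2t$ ones, so the $L_2$ sensitivity is at most $\kappa\sqrt{2t}$.

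Each release therefore meets the hypothesis of Lemma 3.2, whether or not the earlier releases were accurate. The index is a function of the hash functions and the releases, and Lemma 3.1 completes the proof. ∎

### 5.3 Performance

**Lemma 5.5.** *Both algorithms use $\tilde O(N)$ time and space, and a query takes $\tilde O(m)$ time.*

*Proof.* It suffices to bound the work for one pair $(q,g)$.

*Anchors.* Rolling evaluation gives all window hashes in $O(\rho N)$ time. Compute the smallest period of every block $S[jh..(j+2)h)$, in $O(N)$ total time. Every window contains such a block, and a periodic window has the same smallest period as the block by Lemma 3.3(a). One substring comparison therefore decides whether a window is periodic.

*Comparisons.* We store a context string as a position and a direction, since only its part before the first $\bot$ matters. We apply prefix doubling [15] to the input and to the published words, in both directions, reading words of $\mathcal W$ cyclically. By Lemma 5.1 there are $\tilde O(N)$ starting positions. After $\tilde O(N)$ preprocessing, we can compare two strings of length at most $q$ starting at these positions, and find their longest common prefix, in $O(\log q)$ time.

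*Tries.* Each trie is the prefix closure of $\tilde O(N)$ such strings. We sort them and build the path-compressed trie, whose edge labels point into the published words only. Edge lengths give the uncompressed subtree sizes, and hence the heavy paths. For a context string $L$, we find its longest prefix in $\mathcal Z$ by binary search among the leaves. We then walk up at most $\lambda$ heavy paths to obtain all nonnegative values $e_\pi(L)$.

*Histograms.* There are $M=\tilde O(N)$ contexts. We find the maximal points of Lemma 4.7 by sorting, generate the $O(M\Gamma^2)$ signed contributions, and add them by sorting again. Votes are also tallied by sorting. Writing out the new words and computing their periods takes $\tilde O(N)$ time by Lemma 5.1 and its proof.

*Queries.* We compute the period and anchors of $P$ as above, descend the trie twice, and look up at most $b^2$ cells. ∎

This completes the proof of Theorem 4.1.

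### 5.4 Optimality

Part (b) below is a packing argument in the style of [16]. Part (c) extends a reduction in [1] to all lengths. It uses the following theorem of Bun, Ullman and Vadhan [17]: if a $(1,o(1/n))$-DP algorithm estimates all column sums of an $n\times d$ binary matrix within $n/3$ with probability $2/3$, then $n\ge\sqrt d/\mathrm{polylog}(d)$. Here neighboring matrices differ in one row.

**Theorem 5.6.** *Let $1\le p\le m$. In each part, suppose the algorithm has error at most $E$ with probability at least $9/10$ on every input.*

*(a) Let $P$ be any pattern of length $m$ and smallest period $p$. Let $N\ge3(\ell+m)/\varepsilon$ and $0\le\delta\le\varepsilon/10$. An algorithm that estimates the single count $f_T(P)$ and is $(\varepsilon,\delta)$-DP for $\ell$-neighbors has $E\ge\Delta(P)/(12\varepsilon)$.*

*(b) Let $N\ge3(\ell p+m)/\varepsilon$. An algorithm that estimates the counts of all patterns of length $m$ and smallest period $p$, and is $\varepsilon$-DP for $\ell$-neighbors, has $E=\Omega((\ell+m/p)/\varepsilon)$.*

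*(c) Let $\sigma\ge3$ and $\lceil\log\ell\rceil<m\le\ell$. A $(1,o(1/n))$-DP algorithm for the document counts of all patterns of length $m$ has $E\ge\min\{n,\sqrt{\ell/m}\}/\mathrm{polylog}(\ell)$.*

*Proof.* (a) Let $u=\lfloor1/\varepsilon\rfloor\ge1/(2\varepsilon)$. The counts of $P$ in two texts joined by $u$ steps differ by at most $2E$. Otherwise group privacy would give $9/10\le e/10+e\delta/\varepsilon$, which is false. Let $Z=P[0..p)^\infty$. We use three pairs of texts.

*First pair.* The text $Z[0..m-1)$ has no occurrence of $P$, while $Z[0..m-1+u\ell)$ has at least $u\ell/p$. So $2E\ge u\ell/p$.

*Second pair.* Suppose $m\ge2p$. The text $Z[0..(u+1)m-1)$ has at least $um/p$ occurrences. Change its letters at positions $m-1,2m-1,\dots,um-1$. Every substring of length $m$ now contains a changed position and an unchanged position at distance $p$ from it. It therefore lacks period $p$, and no occurrence remains. So $2E\ge um/p$.

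*Third pair.* Choose a letter $x$ with $P\ne x^m$. Transform $U=x^m$ into $U=P$ one substitution at a time. Some step $U\to U'$ increases the count of $P$ in $x^mUx^m$. In $(x^mU)^ux^m$, each occurrence meets exactly one copy of $U$, and likewise for $U'$. Replacing all $u$ copies thus changes the count by at least $u$. So $2E\ge u$, which exceeds $um/(2p)$ when $m<2p$.

Together these give $2E\ge u\max\{\ell/p,\,m/(2p)\}\ge u\Delta(P)/3$.

(b) Recall that a Lyndon word is strictly smaller than each of its other rotations, and has no period shorter than its length. For a binary Lyndon word $w$ of length $p$, the pattern $P_w=w^\infty[0..m)$ therefore has smallest period $p$. By (a), it suffices to prove $E=\Omega(\ell/\varepsilon)$ when $p\ge8$ and $m<\ell p/16$.

There are at least $(2^p-2^{p/2+1})/p\ge2^{p/2}$ such words. Let $v=\lfloor p/(4\varepsilon)\rfloor\ge p/(8\varepsilon)$ and $T_w=w^\infty[0..v\ell)$. Since $v\ell\ge2m$, the text $T_w$ contains $P_w$ at least $v\ell/(2p)\ge\ell/(16\varepsilon)$ times. It contains no other $P_{w'}$, because distinct Lyndon words are not rotations of each other.

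Suppose $E<\ell/(32\varepsilon)$. Let $A_w$ be the event that $P_w$ is the only one of these patterns whose estimate exceeds $E$. These events are disjoint, and $A_w$ has probability at least $9/10$ on input $T_w$. The empty text is $v$ steps from every $T_w$, so group privacy gives
$$1\ge\tfrac9{10}\,2^{p/2}e^{-p/4}.$$
This is false for $p\ge8$.

(c) Let $d=\lfloor\ell/m\rfloor$. Choose distinct words $V_1,\dots,V_d$, each consisting of the letter $3$ followed by $m-1$ letters from $\{1,2\}$. Encode a row $x\in\{0,1\}^d$ as the concatenation of the $V_j$ with $x_j=1$. The letter $3$ forces occurrences to be aligned, so the document count of $V_j$ is the $j$th column sum. If $E>n/3$, we are done. Otherwise apply the theorem of [17] to matrices with $\lceil3E\rceil$ rows, giving the remaining users empty strings. ∎

## 6 Conclusion

Up to polylogarithmic factors, the error of a private occurrence count is governed by the length and period of the pattern, and one index attains it for all patterns in near-linear time. Under single-letter privacy, and under approximate privacy for blocks, releasing every count costs little more than releasing one. Pure privacy for blocks adds a term $\ell/\varepsilon$, which is the cost of identifying the pattern.

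We have not optimized the logarithmic factors, and they would need to be reduced for practical use. It also remains open whether a synthetic text with the same accuracy can be generated efficiently.

## A Deferred Proof from Section 3.1

*Proof of Lemma 3.2.* Both algorithms add independent noise and then set to zero each entry of absolute value below $2\eta$. Suppose every noise value has magnitude at most $\eta$. Then every error is at most $3\eta$. Moreover, each reported entry has true magnitude at least $\eta\ge D$, so at most $\|H\|_1/D$ entries are reported.

(a) Add Laplace noise of scale $D/\varepsilon$ to every entry. This is $\varepsilon$-DP [5], and a union bound shows that all noise values have magnitude at most $\eta$ with probability at least $1-\beta$. Zero entries survive independently with the same known probability. As in [7], we jump from one survivor to the next with a geometric random variable and draw its noise from the conditional distribution.

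(b) Put $L=\ln(16B/(\beta\delta))$. Add Gaussian noise of standard deviation $2D\sqrt L/\varepsilon$ to the nonzero entries only. Each noise value exceeds $\eta$ in magnitude with probability at most $2e^{-L}=\beta\delta/(8B)$, which gives the accuracy guarantee.

For privacy, fix the histograms $H,H'$ of two neighbors. Consider the variant that adds noise on the union of their supports before thresholding. By the guarantee of the Gaussian mechanism [6, Theorem A.1], which requires standard deviation above $D\sqrt{2\ln(2.5/\delta)}/\varepsilon$, this variant satisfies the privacy inequality for this pair with parameters $(\varepsilon,\delta/2)$. On either input it differs from our algorithm only if one of at most $B$ zero entries survives. This has probability at most $\delta/8$. The total additive term is at most $\delta/2+(1+e^\varepsilon)\delta/8<\delta$. ∎

## B Related Work

**Substring and $q$-gram Mining.** Practical methods such as [23, 24] extend candidates one letter at a time and divide the privacy budget among lengths. The closest results to ours are [1, 2], whose error bounds are uniform over patterns. The lower bounds of [1] for approximate privacy come from short patterns, which is why they are consistent with Theorem 4.1.

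**Protecting Single Positions.** Fichtenberger, Henzinger and Upadhyay [4] count all patterns up to a given length in a stream, with noise that grows with that length. Steiner [3] studies approximate matching of one given pattern and also distinguishes periodic from non-periodic patterns. Her error is measured in the number of mismatches, whereas ours is an additive error in the count.

**Counting on Trees.** Private counting and heavy-node detection on trees are studied in [14, 21, 22]. There, each record follows one path from the root. A direct application to substrings pays for every affected suffix.

**Non-Private Indexes.** Splitting a pattern and counting its occurrences through two-dimensional range sums is an established technique in compressed indexing [18]. Christiansen et al. [19] combine it with locally consistent parsing so that few splits are needed. Decomposing a union of quadrants, as in Lemma 4.7, is standard in colored range counting [20]. Those works use these ideas to save time and space. We use them to bound sensitivity, and must in addition find the coordinates of the grid privately.
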